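# Efficient Sharing Under Limited Monitoring: Which Payoffs, and How Much Patience

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van der Schaar, Xiao and Zame showed that impatient players who observe a binary public signal can share a resource efficiently. They characterized the self-generating sets of one special shape. For two players they also showed that the set of efficient equilibrium payoffs stops growing at a discount factor below one. We find the exact discount factor at which an arbitrary polytope of efficient payoffs becomes self-generating, for any finite set of signals. We then identify exactly the payoffs, boundary points included, that some discount factor supports in perfect public equilibrium. This result also applies to general games with finitely many public signals. Finally, we show that the two-player conclusion fails for every larger number of players. We give a finite test for when it holds, and a sharp lower bound on the shortfall when it does not.

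*Keywords:* repeated games, imperfect public monitoring, perfect public equilibrium, self-generation, efficient outcomes. *JEL:* C72, C73.

## 1. Introduction

When simultaneous use of a resource is wasteful enough, efficiency requires that users take turns. A user who is waiting may be tempted to intrude, and the others may see only a noisy trace of the intrusion. They cannot answer it by destroying surplus, because bad signals also occur when everyone behaves. Incentives must therefore come entirely from reassigning future turns.

Van der Schaar, Xiao and Zame (2013; hereafter SXZ) study this problem with two signals. Their main theorem concerns the set $V_\mu$ of efficient payoffs that give each player $i$ at least $\mu_i$. Under a regularity hypothesis, it states exactly when $V_\mu$ is self-generating. For two players they deduce that the set of efficient perfect public equilibrium (PPE) payoffs is constant above a threshold discount factor. We call this property *saturation*. They ask how far the restrictions on signals and on the shape of the set can be relaxed, and they remark that they know of no general saturation result.

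We obtain three conclusions.

First, Theorem 1 gives necessary and sufficient conditions for *any* polytope of efficient payoffs to be self-generating at a *given* discount factor, with *any* finite signal set. For a simplex, the critical discount factor is determined by the largest of $2^n-1$ linear programs. The main theorem of SXZ follows, without its regularity hypothesis (Corollary 1).

Second, polytopes lose nothing. Theorem 2 shows that every PPE payoff lies in a polytope that is self-generating for all large discount factors. It also shows that the efficient payoffs achievable for some discount factor are exactly those surviving $n$ rounds of a test that does not involve the discount factor. With $n+1$ rounds, the same test finds all PPE payoffs of a general game with finitely many signals.

Third, Theorem 3 settles saturation in the SXZ model for every $n$. Either there is no efficient PPE, or the efficient PPE payoffs eventually equal an explicit polytope $Q$, or they miss a vertex of $Q$ by at least a constant times $1-\delta$. Finitely many linear programs decide which case holds. Theorem 4 shows that the last case occurs for every $n\ge3$ and that the order $1-\delta$ is sharp.

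We build on Abreu, Pearce and Stacchetti (1990; hereafter APS). The folk theorem of Fudenberg, Levine and Maskin (1994) and the half-space method of Fudenberg and Levine (1994) describe payoffs as $\delta\to1$. The closest predecessor of Theorem 2 is Fudenberg, Levine and Takahashi (2007; hereafter FLT), who iterate the half-space method in affine subspaces. Their method gives the limit set and achieves its relative interior, also within an efficient hyperplane. It leaves open which points of the relative boundary are achieved, and saturation depends on precisely those points.

Hörner, Takahashi and Vieille (2014) prove that the pure-strategy limit set of a finite game is a polytope. Hörner and Takahashi (2016) bound the rate of convergence to the limit set. Mailath, Obara and Sekiguchi (2002) and Athey and Bagwell (2001) obtain saturation results in particular two-player games.

Section 2 gives the model and Section 3 an example. Section 4 collects preliminary results. Section 5 treats self-generating sets, Section 6 equilibrium payoffs, and Section 7 saturation. Section 8 solves the example and Section 9 concludes. Proofs are in the Appendix.

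## 2. Model

### 2.1 The Repeated Game

The players are $N=\{1,\dots,n\}$, with $n\ge2$. Action spaces $A_i$ are compact metric, and the payoff function $U:A=\prod_iA_i\to\mathbb R^n$ is continuous. The set $Y$ of public signals is finite, and the signal probabilities $\rho(y|a)$ are continuous in $a$.

As in SXZ, players use pure public strategies and have no public randomization device. They maximize average payoffs discounted by $\delta\in(0,1)$. We call $\tau=1/(1-\delta)$ the *horizon*. Write $\mathcal E(\delta)$ for the set of PPE payoffs and $\mathcal E^*=\bigcup_\delta\mathcal E(\delta)$.

### 2.2 Schemes

A *scheme* enforcing $a\in A$ is a map $w:Y\to\mathbb R^n$ such that, for all $j$ and $a_j'$,
$$\sum_y\rho(y|a_j',a_{-j})\,w_j(y)\ \ge\ U_j(a_j',a_{-j}),\qquad\text{with equality if }a_j'=a_j. \tag{1}$$
In particular, the mean of $w$ under $\rho(\cdot|a)$ is $U(a)$. The scheme *decomposes $v$ on $W$ at horizon $\tau$* if
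$$\tau v-w(y)\in(\tau-1)W\qquad\text{for all }y. \tag{2}$$
Equivalently, $W$ contains the continuation payoffs
$$\gamma(y)=v+\varepsilon\,(v-w(y)),\qquad \varepsilon=(1-\delta)/\delta. \tag{3}$$
Substituting (3) into (1) gives the usual promise-keeping and incentive constraints. This change of variables is essentially that of Fudenberg and Levine (1994). In optimization problems we also allow $\tau=1$ in (2).

A set is *self-generating* if each of its points can be decomposed on it. We use the standard facts that every bounded self-generating set lies in $\mathcal E(\delta)$, and that $\mathcal E(\delta)$ is compact and self-generating (APS; Mailath and Samuelson, 2006, Chapter 7).

### 2.3 Assumptions on the Stage Game

**Assumption 1.** Each $U_i$ has a unique maximizer $\tilde a^i\in A$. The vectors $\tilde v^i=U(\tilde a^i)$ are linearly independent.

**Assumption 2.** After each utility function is multiplied by a suitable positive constant, $\sum_jU_j(\tilde a^i)=1$ for all $i$, and $\sum_jU_j(a)<1$ for every other profile $a$.

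Player $i$ is *active* when $\tilde a^i$ is played. Put $H=\{v:\sum_jv_j=1\}$ and $V=\operatorname{co}\{\tilde v^1,\dots,\tilde v^n\}$. We call the points of $V$ *efficient*, and we take interiors relative to $H$. Write
$$E(\delta)=\mathcal E(\delta)\cap V,\qquad E^*=\mathcal E^*\cap V,\qquad V_\mu=\{v\in V:v\ge\mu\}.$$
A scheme with values in $H$ can enforce only one of the profiles $\tilde a^i$. Let $\mathcal W_i$ be the closed convex set of $H$-valued schemes enforcing $\tilde a^i$.

### 2.4 Assumptions on the Monitoring Structure

**Assumption 3.** $\rho(y|\tilde a^i)>0$ for all $i$ and $y$.

Under Assumptions 1–3, all continuation payoffs of an efficient PPE are efficient. Hence $E(\delta)$ is compact and self-generating.

**Assumption 4.** There are two signals. For each $i$ they can be labeled $y^i_g,y^i_b$ so that the following holds. Every $j\ne i$ has a strictly profitable deviation from $\tilde a^i$, and every such deviation strictly raises the probability of $y_b^i$.

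Every game in the SXZ model satisfies Assumptions 1–4. Each result below names the assumptions it uses.

## 3. An Example

**The ring game.** There are $n\ge3$ players, indexed modulo $n$. Each either uses a resource or waits. Fix $\kappa\in(0,2^{1-n}]$ and put
$$(q_0,\dots,q_{n-1})=\zeta^{-1}\left(1,\tfrac12,\dots,2^{2-n},\kappa\right),$$
where $\zeta$ makes the entries sum to one.

A sole user receives $1$. If the users are exactly $i$ and $j$, then $j$ receives $q_{j-i}/2$. All other payoffs are $0$. Intrusion thus pays most for the player just after the active one in the ring.

The good signal has probability $3/4$ if there is no user, $1/2$ if there is one, and $1/4$ if there are several. Assumptions 1–4 hold, and $\tilde v^i$ is the unit vector $e_i$.

Section 8 shows that the closure of $E^*$ does not depend on $\kappa$, but that saturation holds only when $\kappa=2^{1-n}$.

## 4. Restrictions on Efficient Equilibria

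This section uses Assumptions 1–4. Write $p^i_g,p^i_b$ for the signal probabilities at $\tilde a^i$. For a deviation $a_j$ from $\tilde a^i$, let $\Delta U$ be the change in $j$'s payoff and $\Delta\rho$ the change in the probability of $y^i_b$. Following SXZ, for $j\neq i$ set
$$\alpha(i,j)=\sup\{\Delta U/\Delta\rho:\ a_j\in A_j,\ \Delta U>0\}.$$
Define the vector $\alpha^i$ by $\alpha^i_j=\alpha(i,j)$ for $j\ne i$ and $\alpha^i_i=-\sum_{j\ne i}\alpha(i,j)$. Let
$$K_i=\Big\{x\in\mathbb R^n:\ \textstyle\sum_jx_j=0,\ \ \Delta U\le x_j\,\Delta\rho\ \text{ for all }j\in N,\ a_j\in A_j\Big\}.$$

**Proposition 1.** *The schemes in $\mathcal W_i$ are exactly*
$$w(y^i_b)=\tilde v^i+p^i_g\,x,\qquad w(y^i_g)=\tilde v^i-p^i_b\,x,\qquad x\in K_i.$$
*The set $K_i$ is a polyhedron. If it is nonempty, then $\alpha^i\in K_i$, and $x_j\ge\alpha(i,j)>0$ for all $x\in K_i$ and $j\ne i$.*

The scheme with the weakest incentives therefore has values
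$$b^i=\tilde v^i+p^i_g\,\alpha^i,\qquad g^i=\tilde v^i-p^i_b\,\alpha^i.$$

**Proposition 2.** *If $W\subset V$ is nonempty and self-generating, then every $K_i$ is nonempty, $W\subset\operatorname{int}V$, and the affine hull of $W$ is $H$.*

## 5. Characterizing Self-Generating Polytopes

We now drop Assumption 4. Fix a nonempty polytope $P\subset H$. For a nonempty face $F$ of $P$ (possibly $P$ itself) and a nonempty $S\subset N$, define
$$\tau(F,S)=\min\Big\{\textstyle\sum_jz_j:\ z\in\operatorname{cone}F,\ \ w^i\in\mathcal W_i,\ \ z-w^i(y)\in\operatorname{cone}P\ \ (i\in S,\ y\in Y)\Big\}. \tag{4}$$
The variables are $z$ and $(w^i)_{i\in S}$, and the value is $\infty$ if the program is infeasible. The program is linear. It has finitely many constraints if actions are finite or Assumption 4 holds.

Writing $z=\tau v$ shows what (4) measures. It is the shortest horizon at which some single point of $F$ can be decomposed with any chosen member of $S$ active.

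The sets $S$ with $\tau(F,S)\le\tau$ form a simplicial complex $\mathcal N(F,\tau)$ on at most $n$ vertices. The empty complex is not regarded as contractible. Put
$$\bar\tau(P)=\max_{s\text{ a vertex of }P}\ \min_{i}\ \tau(\{s\},\{i\}).$$
If $P$ is a simplex with vertices $s^1,\dots,s^n$, these form a basis of $\mathbb R^n$. We then write $\theta_j$ for the coordinates in this basis, and $F_S=\operatorname{co}\{s^i:i\in S\}$.

**Theorem 1.** *Let Assumptions 1–3 hold.*

*(a) $P$ is self-generating at horizon $\tau$ if and only if $\mathcal N(F,\tau)$ is contractible for every nonempty face $F$. This happens exactly when $\tau\ge\tau(P)$, for a threshold $\tau(P)$ that is either infinite or one of the values (4).*

*(b) $\bar\tau(P)\le\tau(P)\le n\,\bar\tau(P)$.*

*(c) Let $P$ be a simplex with $n$ vertices. If $\tau(P)<\infty$, the vertices can be numbered so that $\theta_j(\tilde v^i)\le0$ whenever $j\ne i$. Under any such numbering,*
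$$\tau(P)=\max_{\emptyset\ne S\subset N}\tau(F_S,S).$$

For the sets considered by SXZ, the programs can be solved by hand.

**Corollary 1.** *Under Assumptions 1–4, a nonempty set $V_\mu$ is self-generating at horizon $\tau$ if and only if*

1. *every $K_i$ is nonempty;*
2. *$\sum_j\mu_j<1$, and $\mu_j\ge b^i_j$ whenever $i\ne j$;*
3. *$\tau\ge\sum_i(g^i_i-\mu_i)\big/\big(1-\sum_i\mu_i\big)$.*

Item 1 corresponds to Conditions 1 and 2 of SXZ, provided that deviations with zero gain are counted in their quantity $\beta(i,j)$. Items 2 and 3 correspond to their Conditions 3 and 4. No regularity hypothesis is needed.

## 6. Perfect Public Equilibrium

### 6.1 Constructing Equilibria

Suppose $\tau\ge\tau(P)$, and let $v(0)\in P$ be the target payoff. In period $t$ each player carries out the following steps, breaking ties by a common rule.

1. For each $i$, solve (4) with $S=\{i\}$ and with the point $\{v(t)\}$ in place of $F$.
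2. Select the $i$ with the smallest value, together with an optimal scheme $w$. The profile $\tilde a^i$ is played.
3. After the signal $y$, set $v(t+1)=v(t)+\varepsilon\,(v(t)-w(y))$.

Since $P$ is self-generating, the smallest value is at most $\tau$. Lemma 1 in the Appendix then gives $v(t+1)\in P$. By APS the resulting strategies are a PPE with payoff $v(0)$. This extends the online algorithm of SXZ to every self-generating polytope.

### 6.2 The Exact Set of Equilibrium Payoffs

Let $C\subset\mathbb R^n$ be convex, not necessarily closed. A *face* of $C$ is a nonempty convex $F\subset C$ that contains the endpoints of every segment in $C$ whose relative interior meets $F$. The set $C$ is itself a face.

Call a scheme $w$ *admissible* at $F$ if
$$w(y)\in F-\operatorname{cone}(C-F)\qquad\text{for every }y.$$
By (3), this says that continuation payoffs starting in the relative interior of $F$ move into $C$. The signals after which they stay in the affine hull of $F$ form the set
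$$Y_F(w)=\{y:w(y)\in\operatorname{aff}F\}.$$

Define $\Phi(C)$ to be the set of $v\in C$ that pass the following test.

> For every face $F$ of $C$ containing $v$ and every $\ell\in\mathbb R^n$, some scheme $w$ admissible at $F$ satisfies $\ell\cdot w(y)\ge\ell\cdot v$ for all $y\in Y_F(w)$.

The set $\Phi(C)$ is again convex (Lemma 2), so the test can be iterated.

**Theorem 2.** *(a) In every game of Section 2.1, with none of Assumptions 1–4 imposed,*
$$\mathcal E^*=\Phi^{n+1}\big(\operatorname{co}U(A)\big).$$
*This is the largest convex subset of $\operatorname{co}U(A)$ fixed by $\Phi$. Each of its points lies in a polytope that is self-generating for all $\delta$ sufficiently close to $1$.*

*(b) Under Assumptions 1–3,*
$$E^*=\Phi^n(V).$$
*This is the largest convex subset of $V$ fixed by $\Phi$. Each of its points lies in a polytope $P\subset V$ with $\tau(P)<\infty$.*

Part (a) covers mixed public strategies in finite games, because it can be applied to the mixed extension. By part (b), the algorithm of Section 6.1 reaches every efficient payoff that any PPE reaches, possibly at a larger discount factor.

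### 6.3 Comparison with FLT

At the face $F=C$, our test is the half-space test of FLT with continuation payoffs confined to $\operatorname{aff}C$. The new ingredient is the test at proper faces. There, some signals may send continuation payoffs off the face and into the rest of $C$, and the half-space constraint applies only to the remaining signals. Confining all continuation payoffs to the face would miss equilibria: in the SXZ model, Proposition 2 shows that it would find no boundary point of $E^*$ at all.

## 7. Two Signals

We return to Assumptions 1–4. If some $K_i$ is empty, put $Q=\emptyset$. Otherwise put
$$\mathcal Z_i=\big\{\,\{\tilde v^i\},\ \ \tilde v^i+p^i_gK_i,\ \ \tilde v^i-p^i_bK_i\,\big\},\qquad
Q=\bigcap_{Z_1\in\mathcal Z_1,\dots,Z_n\in\mathcal Z_n}\overline{\operatorname{co}}\,(Z_1\cup\dots\cup Z_n).$$
This is an explicit form of the FLT half-space set for the hyperplane $H$. The inclusions in the first sentence of the next theorem are accordingly an instance of their result.

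**Theorem 3.** *Under Assumptions 1–4, $Q$ is a polytope and $\operatorname{int}Q\subset E^*\subset Q$. Exactly one of the following holds.*

*(i) $\operatorname{int}Q=\emptyset$. Then $E(\delta)=\emptyset$ for every $\delta$.*

*(ii) $\operatorname{int}Q\ne\emptyset$ and $\bar\tau(Q)<\infty$. Then $\delta^*=1-1/\tau(Q)$ is less than $1$, and $E(\delta)=Q$ if and only if $\delta\ge\delta^*$.*

*(iii) $\operatorname{int}Q\ne\emptyset$ and $\bar\tau(Q)=\infty$. Then there are a vertex $s$ of $Q$ and a constant $c>0$ such that*
$$|v-s|\ge c\,(1-\delta)\qquad\text{for all }\delta\text{ and all }v\in E(\delta).$$
*For every $\delta$, some efficient payoff outside $E(\delta)$ belongs to $E(\delta')$ for all $\delta'$ sufficiently close to $1$.*

Saturation therefore holds if and only if $E^*$ is closed. The next result identifies a class in which case (iii) cannot occur.

**Corollary 2.** *Suppose Assumptions 1–4 hold, every $K_i$ is nonempty, and for each $j$ the number $b^i_j$ has the same value $\mu_j$ for all $i\ne j$. If $\sum_j\mu_j\ge1$, there is no efficient PPE. Otherwise $E^*=V_\mu$, and $E(\delta)=V_\mu$ exactly when item 3 of Corollary 1 holds.*

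The hypothesis on $b^i_j$ is automatic for two players. It also holds in games that are invariant under all permutations of the players.

## 8. The Example, Redux

In the ring game, put
$$t_m(v)=v_{m+1}-\tfrac12v_m,\qquad \Sigma=\{v\in H:t_m(v)\ge0\text{ for all }m\}.$$
The set $\Sigma$ is a simplex. Its vertex $s^1$ is proportional to $(1,\frac12,\dots,2^{1-n})$, and the other vertices are the cyclic shifts of $s^1$.

**Theorem 4.** *In the ring game with any $n\ge3$, we have $Q=\Sigma$. For all $\delta$ sufficiently close to $1$,*
$$E(\delta)\supset\Big\{v\in H:\ t_m(v)\ge\tfrac{1-\delta}{\delta}\ln(2n)\ \text{ for all }m\Big\}. \tag{5}$$

*(a) If $\kappa=2^{1-n}$, then $E(\delta)=\Sigma$ if and only if $\delta\ge1-1/(3n)$.*

*(b) If $\kappa<2^{1-n}$, then case (iii) holds. The Hausdorff distance between $E(\delta)$ and $\Sigma$ is of exact order $1-\delta$ as $\delta\to1$.*

*(c) If $n=3$ and $\kappa<1/4$, case (iii) persists under all sufficiently small changes in payoffs and signal probabilities.*

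*(d) If $n=3$ and $\kappa=1/6$, then $E^*$ consists of $\operatorname{int}\Sigma$, the half-open segment*
$$\Big(\big(\tfrac47,\tfrac27,\tfrac17\big),\ (0.3,\,0.15,\,0.55)\Big],$$
*and the two cyclic shifts of that segment.*

In (d), the set $E^*$ is neither open nor closed. It occupies $1/7$ of the area of $V$, whereas the largest self-generating $V_\mu$ occupies $1/100$. For $n\ge4$ no $V_\mu$ is self-generating, because Corollary 1 would require $\mu_j\ge q_1>1/4$ for every $j$. Yet every point of $\operatorname{int}\Sigma$ is a PPE payoff for large $\delta$.

## 9. Conclusion

An exact discount threshold requires neither two signals nor a special shape for the polytope. Every equilibrium payoff lies in a self-generating polytope, and a bounded number of rounds of one test identifies all such payoffs. Saturation is more delicate: with three or more players it depends on the vertices of the limit set and can fail robustly.

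We have not described $E(\delta)$ at each fixed $\delta$ in case (iii), or below the threshold in case (ii). Nor do we claim that the order $1-\delta$ is attained in every game in case (iii).

## Appendix

**Proof of Proposition 1.** A map $w:Y\to H$ with mean $\tilde v^i$ has the stated form, with $x=w(y^i_b)-w(y^i_g)$. In these terms (1) reads $\Delta U\le x_j\Delta\rho$. Player $j$'s constraints confine $x_j$ to a closed interval $I_j$, so $K_i$ is a polyhedron.

Suppose $x\in K_i$. For $j\ne i$, the lower bounds on $x_j$ come from deviations with $\Delta\rho>0$. By Assumption 4 their supremum is $\alpha(i,j)>0$, so $\alpha(i,j)=\min I_j$. The interval $I_i$ contains $0$, since $i$ has no profitable deviation. Because $x_i\le\alpha^i_i<0$, it also contains $\alpha^i_i$. Hence $\alpha^i\in K_i$. ∎

**Proof of Proposition 2.** Fix $v\in W$. Repeated decomposition gives a PPE with payoff $v$ and all continuation payoffs in $W$. Let $S$ be the set of players who are active after some history. For each $i\in S$, choose such a history. At that history,
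$$x^i=(\tau-1)\big(\gamma(y^i_g)-\gamma(y^i_b)\big)\in K_i.$$

If $S'\subset S$ and $S'\ne N$, the matrix $(x^i_j)_{i,j\in S'}$ is strictly diagonally dominant by Proposition 1. So the vectors $x^i$, $i\in S'$, are linearly independent.

All continuation payoffs lie in $\operatorname{co}\{\tilde v^i:i\in S\}$. The $|S|$ vectors $x^i$ therefore lie in a space of dimension $|S|-1$, which forces $S=N$. Taking $|S'|=n-1$ shows that $\operatorname{aff}W=H$. Finally, every history has positive probability, so $v$ puts positive weight on every $\tilde v^i$. ∎

The next lemma holds in every game. Part (b) adapts the largest-weight argument of Sorin (1986); see also Fudenberg and Maskin (1991).

**Lemma 1.** *Let $P$ be convex.*

*(a) If $w$ decomposes $v\in P$ on $P$ at some horizon, it does so at every longer horizon. Such a horizon exists if and only if $v-w(y)\in\operatorname{cone}(P-v)$ for every $y$.*

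*(b) If $s^1,\dots,s^m\in P$ can be decomposed on $P$ at horizons $\tau_1,\dots,\tau_m$, then every point of their convex hull can be decomposed on $P$ at every horizon $\tau\ge\sum_k\tau_k$.*

*Proof.* Part (a) follows from (3), convexity of $P$ and finiteness of $Y$.

For (b), let $v=\sum_k\lambda_ks^k$ be a convex combination. Some $k$ satisfies $\tau\lambda_k\ge\tau_k$. If $w$ is the scheme for $s^k$, then
$$\tau v-w(y)=\big[\tau_ks^k-w(y)\big]+(\tau\lambda_k-\tau_k)s^k+\sum_{l\ne k}\tau\lambda_ls^l.$$
The right side is a nonnegative combination of points of $P$ with total weight $\tau-1$. ∎

**Proof of Theorem 1.** Let $D_i(\tau)$ be the set of points of $P$ that a scheme in $\mathcal W_i$ decomposes on $P$ at horizon $\tau$. The pairs $(v,w)\in P\times\mathcal W_i$ satisfying (2) form a compact convex set, so $D_i(\tau)$ is compact and convex. It increases with $\tau$ by Lemma 1.

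The sublevel sets of program (4) are compact, so its minimum is attained when it is feasible. Substituting $z=\tau v$ gives
$$F\cap\bigcap_{i\in S}D_i(\tau)\ne\emptyset\iff\tau\ge\tau(F,S).$$
Thus $\mathcal N(F,\tau)$ is the nerve of the sets $F\cap D_i(\tau)$. The nerve theorem (Borsuk, 1948) says that a finite union of compact convex sets is homotopy equivalent to its nerve. Hence $\mathcal N(F,\tau)$ is homotopy equivalent to
$$X_F=F\cap\bigcup_iD_i(\tau).$$

(a) If $P$ is self-generating, then $X_F=F$, which is contractible.

Conversely, suppose every $X_F$ is contractible. We show $X_F=F$ by induction on $\dim F$. For a vertex this holds because $X_F$ is nonempty. For a larger face, $X_F$ contains the relative boundary of $F$ by induction. If $X_F$ omitted a relative interior point, radial projection from that point would retract $X_F$ onto this boundary. That is impossible, since a retract of a contractible space is contractible and a sphere is not. Taking $F=P$ proves self-generation.

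Self-generation is monotone in $\tau$, and the complexes are determined by the finitely many inequalities $\tau\ge\tau(F,S)$. This gives the threshold.

(b) The lower bound holds because every vertex must be decomposed. Every point of $P$ is a convex combination of at most $n$ vertices, so Lemma 1(b) gives the upper bound.

(c) Here $\operatorname{cone}P=\{z:\theta_j(z)\ge0\text{ for all }j\}$. So $w$ decomposes $v$ if and only if
$$\tau\,\theta_j(v)\ge\theta_j(w(y))\qquad\text{for all }j,y. \tag{6}$$
Suppose $s^k\in D_i(\tau)$. Taking means in (6) gives $\theta_j(\tilde v^i)\le0$ for $j\ne k$, and hence $\theta_k(\tilde v^i)\ge1$. Thus $i$ determines $k$. If all $n$ vertices can be decomposed, they use $n$ different players, which gives the numbering.

Fix such a numbering. By (6), $\theta_i(v)>0$ for every $v\in D_i(\tau)$. So $\mathcal N(F_S,\tau)$ consists of subsets of $S$. If $\tau\ge\tau(F_S,S)$ for all $S$, each of these complexes is a full simplex, and (a) applies.

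Otherwise, take a minimal $S$ with $\tau<\tau(F_S,S)$. Every nonempty proper subset $S'$ of $S$ satisfies $\tau(F_S,S')\le\tau(F_{S'},S')\le\tau$. Hence $\mathcal N(F_S,\tau)$ consists of exactly these subsets. It is empty or a sphere, so $P$ is not self-generating. ∎

**Proof of Corollary 1.** Put $P=\{v\in H:v\ge\mu\}$ and $M=1-\sum_j\mu_j$. If $M>0$, then $P$ has vertices $s^k=\mu+Me_k$, and $\theta_j(v)=(v_j-\mu_j)/M$ on $H$.

Suppose $V_\mu$ is self-generating. Proposition 2 gives item 1 and $M>0$. It also shows that the convex set $P$ meets $V$ but not the boundary of $V$, so $P=V_\mu$.

Let $w\in\mathcal W_i$ decompose $s^k$. By (6), $w_j(y)\le\mu_j$ for $j\ne k$. If $i\ne k$, then $\tilde v^i_i\le\mu_i<s^i_i$, which is impossible because $s^i$ is feasible. So $i=k$, and $b^i_j\le w_j(y^i_b)\le\mu_j$ for $j\ne i$. This proves item 2.

Now assume items 1 and 2. For $j\ne i$ we have $g^i_j\le\tilde v^i_j\le b^i_j\le\mu_j$, so Theorem 1(c) applies. Every $w\in\mathcal W_i$ has $w_i(y^i_g)\ge g^i_i\ge b^i_i$. Any $z$ feasible for $\tau(F_S,S)$ must therefore satisfy $\theta_i(z)\ge\theta_i(g^i)$ for $i\in S$. The vector $z=\sum_{i\in S}\theta_i(g^i)s^i$ is feasible, using the schemes with values $b^i,g^i$.

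It follows that $\tau(P)=\sum_i\theta_i(g^i)$, which is the bound in item 3. When $P$ is self-generating it consists of feasible payoffs, so $P=V_\mu$. This proves both directions. ∎

For Theorem 2 we use standard facts about a convex set $C$ (Rockafellar, 1970, §18). Each $v\in C$ lies in the relative interior of exactly one face, whose dimension we denote by $d_C(v)$. A face contains every convex subset of $C$ whose relative interior it meets. We also use two elementary identities: $C\cap\operatorname{aff}F=F$, and $\operatorname{cone}(C-F)=\operatorname{cone}(C-s)$ for $s\in\operatorname{ri}F$. Both follow by extending segments slightly beyond a relative interior point of $F$.

**Lemma 2.** *If $C$ is convex, then $\Phi(C)$ is convex and contains every compact self-generating subset of $C$.*

*Proof.* Let $v$ lie strictly between $v',v''\in\Phi(C)$. Any face containing $v$ contains both points. For any $\ell$, one of the two has inner product with $\ell$ at least $\ell\cdot v$, and the scheme for that point serves for $v$. This proves convexity.

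Let $W\subset C$ be compact and self-generating. Fix $v\in W$, a face $F\ni v$, and $\ell$. The set $W\cap F=W\cap\operatorname{aff}F$ is compact. Let $u$ maximize $\ell$ on it, and decompose $u$ on $W$ by a scheme $w$. Then
$$w(y)=u-(\gamma(y)-u)/\varepsilon,\qquad\gamma(y)\in W,$$
so $w$ is admissible at $F$. If $y\in Y_F(w)$, then $\gamma(y)\in W\cap\operatorname{aff}F$, so $\ell\cdot\gamma(y)\le\ell\cdot u$. Hence $\ell\cdot w(y)\ge\ell\cdot u\ge\ell\cdot v$. ∎

**Lemma 3.** *Let $C_0$ be convex of dimension at most $d$. Every point of $\Phi^{d+1}(C_0)$ lies in a polytope that is contained in $C_0$ and is self-generating at all long horizons.*

*Proof.* Let $\Pi$ be the union of all such polytopes, and put $C_t=\Phi^t(C_0)$. We prove by induction on $t\le d+1$ that
$$v\in C_t\ \text{ and }\ d_{C_t}(v)>d-t\quad\Longrightarrow\quad v\in\Pi. \tag{7}$$
For $t=0$ this is vacuous, and for $t=d+1$ it is the lemma.

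Assume (7) for some $t\le d$, and put $k=d-t$. Let $v\in C_{t+1}$ satisfy $d_{C_{t+1}}(v)\ge k$. Let $F'$ and $F$ be the faces of $C_{t+1}$ and $C_t$ that contain $v$ in their relative interiors. Then $F'\subset F$. If $\dim F>k$, (7) gives $v\in\Pi$. So assume $\dim F'=\dim F=k$.

*Step 1: a polytope in the face.* We construct a polytope $P$ with $v\in P\subset\operatorname{ri}F$. For each vertex $s$ of $P$ we also find a scheme $w^s$, admissible at $F$, such that
$$s-w^s(y)\in\operatorname{cone}(P-s)\qquad\text{for all }y\in Y_F(w^s). \tag{8}$$

If $k=0$, take $P=\{v\}$ and any admissible scheme. One exists because $v\in\Phi(C_t)$.

If $k\ge1$, let $L$ be the linear space parallel to $F$. Since $F'$ and $F$ have the same dimension, there is $r>0$ such that $v+z\in F'\cap\operatorname{ri}F$ for all $z\in L$ with $|z|\le3r$. For a unit vector $\ell\in L$, the point $v+3r\ell$ passes the test. So some admissible $w$ satisfies $\ell\cdot(w(y)-v)\ge3r$ on $Y_F(w)$.

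By compactness of the unit sphere, there is a finite family of admissible schemes such that, for each unit $\ell\in L$, some member satisfies
$$\ell\cdot(w(y)-v)>2r\qquad\text{for all }y\in Y_F(w). \tag{9}$$
Let $R>0$ bound $|w(y)-v|$ over this family. Choose a finite set $\Lambda=-\Lambda$ of unit vectors in $L$ such that every unit vector in $L$ is within $r/R$ of $\Lambda$. Put $P=v+r\operatorname{co}\Lambda$. For the vertex $s=v+r\ell$, let $w^s$ be a member of the family satisfying (9).

Suppose a unit vector $\ell'\in L$ is an outward normal to $P$ at $s$. Then $\ell$ maximizes the inner product with $\ell'$ over $\Lambda$. It is therefore a nearest point of $\Lambda$ to $\ell'$, and $|\ell-\ell'|\le r/R$. For $y\in Y_F(w^s)$,
$$\ell'\cdot(w^s(y)-s)>2r-(r/R)R-r=0.$$
So $s-w^s(y)$ lies in $L$ and in the polar of the normal cone at $s$. For a polytope this polar is $\operatorname{cone}(P-s)$, which proves (8).

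*Step 2: signals that leave the face.* Consider the finitely many points
$$\gamma^s(y)=s+\varepsilon\,(s-w^s(y))$$
for a small $\varepsilon>0$. If $y\in Y_F(w^s)$, then $\gamma^s(y)\in P$ by (8).

If $y\notin Y_F(w^s)$, admissibility gives $s-w^s(y)\in\operatorname{cone}(C_t-s)$. For small $\varepsilon$, the point $\gamma^s(y)$ is then in the relative interior of a segment in $C_t$ with endpoint $s$. Any face of $C_t$ containing $\gamma^s(y)$ contains $s$, and hence contains $F$. Since $\gamma^s(y)\notin\operatorname{aff}F$, we get $d_{C_t}(\gamma^s(y))>k$. By (7), $\gamma^s(y)$ lies in a self-generating polytope $P^{s,y}\subset C_0$.

*Step 3: combining the polytopes.* Let $\hat P$ be the convex hull of $P$ and the finitely many $P^{s,y}$. Each vertex of $\hat P$ is a vertex of one of these polytopes, so it can be decomposed on $\hat P$ at some horizon. By Lemma 1(b), $\hat P$ is self-generating at all long horizons. Since $v\in\hat P\subset C_0$, we have $v\in\Pi$. ∎

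**Proof of Theorem 2.** For (a), let $C_0=\operatorname{co}U(A)$. Applying Lemma 2 repeatedly to each $\mathcal E(\delta)$ gives $\mathcal E^*\subset\Phi^{n+1}(C_0)$. Lemma 3 with $d=n$ gives the reverse inclusion and the statement about polytopes.

In particular $\mathcal E^*$ is convex, and Lemma 2 gives $\Phi(\mathcal E^*)=\mathcal E^*$. If a convex $C\subset C_0$ is fixed by $\Phi$, then $C=\Phi^{n+1}(C)\subset\mathcal E^*$ by Lemma 3.

For (b), use the same argument with $C_0=V$, $d=n-1$ and the sets $E(\delta)$. ∎

**Proof of Theorem 3.** If some $K_i$ is empty, Proposition 2 gives (i). Assume that none is empty.

The closed convex hull of finitely many polyhedra is a polyhedron (Rockafellar, 1970, Theorem 19.6). One of the sets intersected in the definition of $Q$ is $V$. So $Q$ is a polytope contained in $V$.

For any $\ell$, the set $I=\ell\cdot K_i$ is a closed interval. The function $u\mapsto\min(p^i_gu,-p^i_bu)$ attains its maximum on $I$ at the point nearest $0$. The maximum value is $\min(0,\ p^i_g\sup I,\ -p^i_b\inf I)$. By Proposition 1,
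$$\max_{w\in\mathcal W_i}\min_y\ell\cdot w(y)=\min_{Z\in\mathcal Z_i}\ \sup_{z\in Z}\ell\cdot z. \tag{10}$$
Now maximize over $i$. The sets $Z_i$ are chosen independently, so the right side becomes the minimum, over $(Z_1,\dots,Z_n)$, of the support function of $\bigcup_iZ_i$. Hence
$$v\in Q\iff\text{for every }\ell,\text{ some }w\in\textstyle\bigcup_i\mathcal W_i\text{ has }\min_y\ell\cdot w(y)\ge\ell\cdot v. \tag{11}$$

The right side of (11) is the test at the face $F=C$ whenever $\operatorname{aff}C=H$. Thus $E^*\subset\Phi(V)\subset Q$. If $\operatorname{int}Q\subset C\subset V$, no proper face of $C$ meets $\operatorname{int}Q$, so $\operatorname{int}Q\subset\Phi(C)$. Induction and Theorem 2 give $\operatorname{int}Q\subset E^*$.

Case (i) now follows from Proposition 2. Since $E(\delta)\subset Q$, we have $E(\delta)=Q$ exactly when $Q$ is self-generating. So case (ii) follows from Theorem 1.

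In case (iii), let $s$ be a vertex that cannot be decomposed on $Q$ at any horizon. The cone $T=\operatorname{cone}(Q-s)$ is closed and contains no line. Suppose that no constant $c$ works. Then there are $\delta_k$ and $v^k\in E(\delta_k)$ such that $\eta^k=\tau_k(v^k-s)\to0$.

Decompose $v^k$ on $E(\delta_k)$ by a scheme $w^k$. Passing to a subsequence, we may assume that all $w^k$ lie in one $\mathcal W_i$. For each $y$,
$$s-w^k(y)+\eta^k=(\tau_k-1)\big(\gamma^k(y)-s\big)\in T.$$
The mean of these vectors over $y$ is $s-\tilde v^i+\eta^k$, which is bounded. Some linear functional is at least $|z|$ at every $z\in T$, and all signals have positive probability. So each sequence $w^k(y)$ is bounded.

A limit point $w\in\mathcal W_i$ satisfies $s-w(y)\in T$ for all $y$. By Lemma 1(a) it decomposes $s$ on $Q$, a contradiction.

Finally, $E(\delta)$ omits a neighborhood of $s$, so it omits a point of $\operatorname{int}Q\subset E^*$. By Theorem 2, that point belongs to $E(\delta')$ for all $\delta'$ close to $1$. ∎

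**Proof of Corollary 2.** Let $v\in Q$. By (11) with $\ell=-e_j$, some $w\in\mathcal W_i$ has $w_j(y)\le v_j$ for both signals. We cannot have $i=j$, since then $w_j(y^j_g)>\tilde v^j_j\ge v_j$. So $v_j\ge w_j(y^i_b)\ge b^i_j=\mu_j$. Thus $E^*\subset Q\subset V_\mu$. Now apply Theorem 3(i) if $\sum_j\mu_j\ge1$, and Corollary 1 otherwise. ∎

**Proof of Theorem 4.** We have $\alpha(i,j)=2q_{j-i}$, so $b^i_j=q_{j-i}$ for all $j$. The active player's constraint is $x_i\le4$, which never binds. Hence $\mathcal W_i$ is described by
$$w(y_b)\in b^i+\operatorname{cone}\{e_j-e_i:j\ne i\},\qquad w(y_g)=2e_i-w(y_b). \tag{12}$$
On $H$ we have $\sum_mt_m=1/2$, and the coordinates of the simplex $\Sigma$ are $\theta_i=2t_{i-1}$. Put $\xi=(2^{1-n}-\kappa)/\zeta\in[0,1/6)$. Then $t_m(b^1)=0$ for $1\le m\le n-2$, and $t_{n-1}(b^1)=-\xi$.

*The inclusion $Q\subset\Sigma$.* Fix $m$. Every $w\in\mathcal W_i$ has $t_m(w(y))\ge0$ for some $y$. For $i\ne m$ this holds because the mean $t_m(e_i)$ is nonnegative. For $i=m$ it holds at $y_b$, because $t_m(b^m)=0$ and $t_m(e_j-e_m)>0$ for $j\ne m$. Now apply (11) with $\ell=-t_m$.

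*Proof of (5).* We use an exponential potential of the kind familiar from online learning (Cesa-Bianchi and Lugosi, 2006). Let
$$\Psi(v)=\sum_me^{-t_m(v)/\varepsilon},\qquad W=\{v\in H:\Psi(v)\le\tfrac12\}.$$
The set $W$ contains the right side of (5). Its points satisfy $t_m\ge\varepsilon\ln2$, so it is bounded. We show that it is self-generating for small $\varepsilon$.

Fix $v\in W$ and put $\pi_m=e^{-t_m(v)/\varepsilon}$. By cyclic symmetry we may assume $t_n(v)\ge1/(2n)$. Put $\omega=2\pi_1/(2\pi_1+\pi_{n-1})$, and use the scheme in $\mathcal W_1$ with
$$w(y_b)=b^1+(1-\omega)\,\xi\,(e_n-e_1).$$
Its values are as follows.

| | $t_1$ | $t_m$, $1<m<n-1$ | $t_{n-1}$ | $t_n$ |
|---|---|---|---|---|
| $w(y_b)$ | $(1-\omega)\xi/2$ | $0$ | $-\omega\xi$ | at most $2$ |
| $w(y_g)$ | at most $-1$ | $0$ | $\omega\xi$ | at most $2$ |

For $0\le u\le1/6$ we have $e^u-1\le3u/2$ and $1-e^{-u}\ge u/2$. Therefore
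$$\pi_1\big(e^{(1-\omega)\xi/2}-1\big)\le\pi_1(1-\omega)\xi=\tfrac12\pi_{n-1}\omega\xi\le\pi_{n-1}\big(1-e^{-\omega\xi}\big),$$
$$\pi_{n-1}\big(e^{\omega\xi}-1\big)\le\tfrac32\pi_{n-1}\omega\xi\le3\xi\pi_1\le\pi_1\big(1-e^{-1}\big).$$
These inequalities show that, for both signals,
$$\sum_{m<n}\pi_me^{t_m(w(y))}\le\sum_{m<n}\pi_m\le\tfrac12.$$
By (3),
$$\Psi(\gamma(y))=\sum_m\pi_m\,e^{-t_m(v)}\,e^{t_m(w(y))}\le2^{-\varepsilon}\Big(\tfrac12+e^{\,2-1/(2n\varepsilon)}\Big).$$
The right side is at most $1/2$ for all small $\varepsilon$. This proves (5). Letting $\delta\to1$ gives $Q=\Sigma$.

(a) Here $b^i=s^i$, $\theta_i(e_i)=2$, and $\theta_j(e_i)\le0$ for $j\ne i$. By (12), every $w\in\mathcal W_i$ has $\theta_i(w(y_b))\le1$, and hence $\theta_i(w(y_g))\ge3$. The scheme with $w(y_b)=b^i$ attains both bounds, and its other coordinates are nonpositive. So $\tau(F_S,S)=3|S|$, and Theorem 1(c) gives $\tau(\Sigma)=3n$.

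(b) Suppose $w\in\mathcal W_i$ decomposes $s^1$ on $\Sigma$. By (6), $t_m(w(y))\le0$ for $1\le m\le n-1$ and both signals. Since $t_{i-1}(e_i)>0$, taking means forces $i=1$. The inequality $t_1(w(y_b))\le0$ then forces $w(y_b)=b^1$. But now $t_{n-1}(w(y_g))=\xi>0$, a contradiction.

So case (iii) holds. Theorem 3 gives the lower bound on the distance, and (5) gives the upper bound.

(c) A small perturbation preserves Assumptions 1–4, with rescaling constants close to $1$. It also preserves the form $K_i=\alpha^i+\operatorname{cone}\{e_j-e_i:j\neq i\}$.

In the original game, $t_m$ vanishes at $b^m$ and $\tilde v^{m+2}$. Replace it by a nearby linear functional that vanishes at the perturbed points, and redefine $\Sigma$ accordingly. The following strict inequalities persist:
$$t_m(\tilde v^m)<0<t_m(\tilde v^{m+1}),\qquad t_m(e_j-e_m)>0\ \ (j\ne m),$$
$$t_{m+1}(b^m)<0,\qquad t_{m+1}(e_{m+2}-e_m)>0.$$
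The arguments above therefore still show that $Q\subset\Sigma$ and that $s^1$ cannot be decomposed on $\Sigma$. In the last step, $t_2(\tilde v^1)=0$ and $t_2(b^1)<0$ give $t_2(g^1)>0$.

It remains to show $\Sigma\subset Q$. Let $\ell$ be maximized over $\Sigma$ at $s^1$; the other vertices are treated in the same way. On $H$ we can write
$$\ell\cdot(z-s^1)=-\lambda_1t_1(z)-\lambda_2t_2(z),\qquad\lambda_1,\lambda_2\ge0.$$
Each set in $\mathcal Z_1$ contains a point at which $t_1,t_2\le0$. These points are $\tilde v^1$, $b^1$, and $g^1-\lambda(e_3-e_1)$ for large $\lambda$. So the value (10) for $i=1$ is at least $\ell\cdot s^1$, and (11) gives $\Sigma\subset Q$.

(d) Here $b^1=(0.6,0.3,0.1)$ and $b^3=(0.3,0.1,0.6)$. Let $C$ be the claimed set, which is convex, and put $u=(0.3,0.15,0.55)$.

Consider the edge $t_1=0$ of $\Sigma$, which joins $s^1$ to $s^3=(2,1,4)/7$. A scheme is admissible there if and only if it is $H$-valued and $t_1(w(y))\le0$ for both signals. By (12), there are exactly two possibilities.

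- Player 1 is active and $w(y_b)=b^1$. Only $w(y_b)$ lies on the line of the edge, and its third coordinate is $0.1$.
- Player 3 is active and $w(y_b)=(a,\ a/2,\ 1-3a/2)$ with $a\ge0.3$. Both values of $w$ lie on that line.

The test with $\ell=e_3$ therefore requires $v_3\le0.55$ on this edge. This excludes $s^3$, and by symmetry the other two vertices. Using Lemma 2, we get $E^*\subset\Phi(\Sigma)\subset C$.

Conversely, the faces of $C$ are $C$ itself, the three half-open segments, and their three closed endpoints. The test at $C$ holds by (11).

On the segment $(s^1,u]$, the admissible schemes are the ones just listed. If $\ell$ is nonincreasing in $v_3$ along the segment, use the first. Otherwise use the second with $a=0.3$. Its values are $u$ and $2e_3-u$, and both have third coordinate at least $0.55$.

This last scheme also serves at the face $\{u\}$. Indeed $w(y_b)=u$, while $u-w(y_g)=2(u-e_3)$ points along the segment toward $s^1$.

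By symmetry $\Phi(C)=C$, and Theorem 2 gives $C\subset E^*$. ∎
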